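# When does a Lévy-driven Ornstein–Uhlenbeck process have càdlàg paths?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A$ generate a contraction semigroup on a Hilbert space $H$. Let $L$ be a Lévy noise, which may be cylindrical or live in a larger space. We give necessary and sufficient conditions, in terms of the characteristics of $L$, for the solution of $dX=AX\,dt+dL$ to have a càdlàg modification in $H$. For contraction semigroups this settles a problem of Brzeźniak, Goldys, Imkeller, Peszat, Priola and Zabczyk. For arbitrary $C_0$-semigroups we prove that $H$-valued noise always gives càdlàg paths, and we show by example that the general criterion fails.

## 1. The problem and previous work

Let $H\subset U$ be real separable Hilbert spaces with continuous dense embedding. Let $S$ be a $C_0$-semigroup on $U$ that restricts to a $C_0$-semigroup on $H$, with generator $A$. Let $L$ be a Lévy process in $U$, and put
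$$X(t)=\int_0^tS(t-s)\,dL(s).$$
We write $\|\cdot\|$ for the norm of $H$, extended by $+\infty$ outside $H$. Throughout we assume that the solution exists in $H$:

**(E)** $X(t)\in H$ almost surely, for every $t$.

We say that $X$ *is càdlàg* if it has a modification with càdlàg paths in $H$.

This setting contains the diagonal equations, with $U$ a weighted $\ell^2$ space. It also contains every cylindrical Lévy process in $H$ in the sense of Riedle [R]. To see this, follow [BRS]: take an injective Hilbert–Schmidt operator $T$ and a large $\omega$, and complete $H$ under $\|x\|_U^2=\int_0^\infty e^{-\omega t}\|TS(t)x\|^2dt$. Then $S$ extends to $U$ and the embedding is Hilbert–Schmidt, so $L$ becomes $U$-valued. For such noise, existence is treated in [R, Theorem 5.10].

Brzeźniak et al. [B+] observed that the problem of characterising the equations with càdlàg solutions is open, "even in the diagonal case". The best results known to us are these.

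* **Sufficient conditions.** Kotelenez [K] proved that $X$ is càdlàg if $L$ is $H$-valued and $S$ is quasi-contractive. Peszat and Zabczyk [PZ2] gave conditions allowing rougher noise for analytic semigroups.
* **Obstructions.** Jumps outside $H$, or too many large jumps, destroy the property [BZ, B+, LZ, KR].
* **Special noises.** For diagonal symmetric stable noise, Liu and Zhai [LZ] proved that $X$ is càdlàg exactly when $L$ is $H$-valued. The cylindrical càdlàg property of that model is characterised in [BGT]. Space-time Lévy white noise is treated in [CDH].
* **Gaussian noise.** This case has a developed theory [DKZ, I+, Sm], including necessary and sufficient conditions due to Fernique [F].
* **Arbitrary semigroups.** Veraar and van Winden [VW] recently proved continuity of Brownian convolutions with deterministic square-integrable integrands, and disproved it for predictable integrands.

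There are also general two-sided bounds for suprema of infinitely divisible processes [BM]. They involve an optimal decomposition and chaining functionals, which remain to be evaluated in each application.

Our approach resembles that of [R]: construct the object first where it always exists, then decide from its characteristics whether it lives in the desired space. As in [R], we symmetrise and pass to dominated Lévy measures. Riedle treats a single integral. We treat the whole path, using the characteristics of the integrals over a doubly exponential sequence of time scales. The main tools are a stopping-time lower bound (Lemma 7) and an almost-orthogonality inequality for contraction semigroups (Lemma 9).

## 2. Results

Let $\mu$ be the Lévy measure of $L$, and put $\nu(B)=\mu(B)+\mu(-B)$. Let $Q_t$ be the covariance operator in $H$ of the Gaussian part of $X(t)$. For $r\ge0$ and $t>0$ define
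$$j(r,t)=\inf\{a>0:\ t\,\nu(\|S(r)x\|>a)\le1\}.$$
This is the typical size, after ageing for time $r$, of the largest jump in an interval of length $t$. Call a sequence $(t_i)$ in $(0,1]$ *lacunary* if $t_{i+1}\le t_i/2$. Put
$$\delta_n=2^{-2^n},\qquad c_n=j(\delta_{n+1},\delta_{n-1}),\qquad m_n(B)=\int_{\delta_{n+1}}^{\delta_n}\nu\big(S(s)x\in B\setminus\{0\}\big)\,ds .$$
Note that $\delta_{n+1}=\delta_n^2$.

**Theorem 1.** *Let $S$ be contractive on $H$. Then $X$ is càdlàg if and only if the following four conditions hold.*

**(R)** $\nu(U\setminus H)=0$, *and* $\nu(\|x\|>\varepsilon)<\infty$ *for every* $\varepsilon>0$.

**(J)** $\sum_i j(t_{i+1},t_i)^2<\infty$ *for every lacunary sequence* $(t_i)$.

**(G)** $\int_0^1\|Q_t\|\,dt/t<\infty$.

**(B)** *There is a positive sequence $(a_n)\in\ell^2$ such that, for all large $n$,*
$$\int_{\|z\|\le c_n}\big(e^{2^n\|z\|^2/a_n^2}-1\big)\,m_n(dz)\le2^n,\tag{B1}$$
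$$\sup_{\|y\|\le1}\int_{\|z\|\le c_n}\big(\cosh(2^n\langle z,y\rangle/a_n)-1\big)\,m_n(dz)\le2^n.\tag{B2}$$

No symmetry, moments, analyticity or diagonal structure is assumed. We claim no priority for the purely Gaussian case.

The theorem also decides the case $\|S(t)\|\le e^{\omega t}$. Let $X_\omega$ correspond to $S_\omega(t)=e^{-\omega t}S(t)$. Then $X=X_\omega+\omega S*X_\omega$ and $X_\omega=X-\omega S_\omega*X$, so $X$ is càdlàg exactly when $X_\omega$ is.

**Corollary 2.** *Let $S$ be contractive and assume (R).*

(a) *If $L$ is a cylindrical Lévy process in $H$, then $X$ is càdlàg if and only if (J) and (B1) hold.*

(b) *For such $L$, the condition $\int_0^1\varepsilon\log^+\nu(\|x\|>\varepsilon)\,d\varepsilon<\infty$ is sufficient.*

(c) *For any $L$, if $\operatorname{tr}Q_t+\int_0^t\!\int(\|S(s)x\|^2\wedge1)\,\nu(dx)ds=O(t^\theta)$ as $t\to0$ for some $\theta>0$, then $X$ is càdlàg if and only if (J) holds.*

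For noise $\sum_k\beta_k\ell_ke_k$ with i.i.d. jump processes $\ell_k$, [B+] shows that $\beta_k\to0$ is necessary and asks whether it is sufficient. For the heat equation with bounded jumps we obtain the exact threshold.

**Corollary 3.** *Let $Ae_k=-k^2e_k$ for an orthonormal basis $(e_k)$. Let $L=\sum_k\beta_k\ell_ke_k$, where $\beta_k>0$ is nonincreasing and the $\ell_k$ are i.i.d. centred real Lévy processes with bounded jumps and nonzero Lévy measure. Then*
$$X\text{ is càdlàg}\iff\sum_{k\ge2}\frac{\beta_k^2}{k\log k}<\infty .$$

For example, $\beta_k\sim(\log\log k)^{-\kappa}$ gives càdlàg paths exactly when $\kappa>1/2$.

**Theorem 4.**

(a) *If $L$ is $H$-valued, then $X$ is càdlàg for every $C_0$-semigroup. For symmetric $\alpha$-stable noise with $\alpha<2$, the converse also holds.*

(b) *There is a bounded $C_0$-semigroup on a Hilbert space with $\int_0^\infty\|S(t)\|_{HS}^2dt<\infty$ such that, for standard cylindrical Wiener noise, every modification of $X$ is almost surely unbounded on $[0,1]$.*

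Part (a) removes contractivity from Kotelenez's theorem for Lévy noise. In part (b) all four conditions of Theorem 1 hold, so contractivity cannot be dropped there. Part (b) also shows that one cannot take $\alpha=0$ in the factorisation condition $\int_0^1t^{-\alpha}\|S(t)\|^2_{HS}dt<\infty$ of [DKZ]. We do not give a criterion for arbitrary noise and arbitrary semigroups together.

## 3. Preliminaries

Put $X(s,t)=X(t)-S(t-s)X(s)$. The process $X(s,s+\cdot)$ is independent of the past and has the law of $X$. If $X$ is càdlàg, this extends to bounded stopping times by approximation from above. It suffices to study $X$ on $[0,1]$.

The integral $\int_a^bS(s)\,dL(s)$ has the law of $S(a)X(b-a)$. It is infinitely divisible, and its Lévy measure is the image of $ds\otimes\mu$ under $(s,x)\mapsto S(s)x$.

**Lemma 5.** *For any $C_0$-semigroup, $X$ is càdlàg if and only if $X-X'$ is, where $X'$ is an independent copy.*

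*Proof.* We first show that $X$ is continuous in probability in $H$ (compare [KR]). Work on the $\sigma$-field generated by $L$, so that $L^0(\Omega;H)$ and $L^0(\Omega;U)$ are Polish. The map $t\mapsto X(t)$ is continuous into the second space. By the Lusin–Souslin theorem it is Borel into the first. By Lusin's theorem it is continuous into $L^0(\Omega;H)$ on a compact set $K$ of positive measure.

By Steinhaus' theorem, for every small $h$ there is $t$ with $t,t+h\in K$. Then
$$X(h)\overset d=X(t+h)-X(t)+(I-S(h))X(t),$$
and the right side tends to $0$ in probability as $h\to0$, by compactness. The identity $X(u)=S(u-s)X(s)+X(s,u)$, with $s$ slightly smaller than a given $t>0$, now gives continuity in probability at $t$.

Suppose $X-X'$ is càdlàg. By Fubini's theorem there is a deterministic $f:\mathbb Q_+\to H$ such that, almost surely, $X-f$ has one-sided limits along the rationals at every point. By continuity in probability, $f$ has such limits too. Hence so does $X$, and its right limits form a càdlàg modification. The converse is clear. ∎

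**In the rest of this section and in Sections 4–6 we therefore assume that $L$ is symmetric with Lévy measure $\nu$.** Symmetrisation doubles $Q_t$, which does not affect (G).

If $\xi,\xi'$ are independent and symmetric, then $2\xi=(\xi+\xi')+(\xi-\xi')$ gives the domination inequality
$$P(\|\xi\|>a)\le2P(\|\xi+\xi'\|>a).\tag{1}$$
In particular, $\xi$ is $H$-valued if $\xi+\xi'$ is. Thus the Gaussian parts, truncations and convolution roots used below are all $H$-valued.

Say that an infinitely divisible vector has *radius* at most $c$ if its Lévy measure is carried by $\{\|z\|\le c\}$. The next lemma is the classical Kahane–Hoffmann-Jørgensen iteration.

**Lemma 6.** (i) *If $\xi$ is symmetric and infinitely divisible with radius at most $c$, then*
$$P(\|\xi\|>k(a+c))\le\big(2P(\|\xi\|>a)\big)^k\qquad(a>0,\ k\in\mathbb N).$$
*For nonnegative infinitely divisible variables this holds without the factor $2$.*

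(ii) *For each $n$, consider at most $\delta_n^{-2}$ symmetric infinitely divisible vectors $\xi$ of radius at most $r_n$, each satisfying $P(\|\xi\|>a_n)\le C\delta_n^\theta$, where $\theta>0$. There is a constant $K$ such that, almost surely, for all large $n$ all these vectors have norm at most $K(a_n+r_n)$.*

*Proof.* (i) Realise $\xi$ as the value at time $1$ of a Lévy process with jumps bounded by $c$. Restart the process each time it has moved by more than $a$. If $\|\xi\|>k(a+c)$, there are at least $k$ restarts before time $1$. Apply the strong Markov property and Lévy's maximal inequality, or monotonicity in the nonnegative case.

(ii) Take an integer $K$ with $K\theta>3$, and apply (i) and Borel–Cantelli. ∎

Let $\xi_n=\int_{\delta_{n+1}}^{\delta_n}S(s)\,dL(s)$. Its Lévy measure is $m_n$. We use an intermediate condition:

**(P)** There are $\theta>0$ and a positive $(a_n)\in\ell^2$ such that $P(\|\xi_n\|>a_n)\le\delta_n^\theta$ for all large $n$.

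Sections 4 and 6 prove that $X$ is càdlàg if and only if (R), (J) and (P) hold. Section 5 proves that, given (R) and (J), condition (P) is equivalent to (G) and (B). Together these give Theorem 1. In these three sections $S$ is contractive.

## 4. Necessity

Assume that $X$ is càdlàg. Let $A_U$ be the generator on $U$. For $y\in D(A_U^*)$, the weak form of the equation [PZ1, Chapter 9] reads
$$\langle X(t),y\rangle_U=\int_0^t\langle X(s),A_U^*y\rangle_U\,ds+\langle L(t),y\rangle_U .$$
Hence $\Delta X=\Delta L$. All jumps of $L$ therefore lie in $H$, and only finitely many in $[0,1]$ have norm above $\varepsilon$. This known argument proves (R), and it does not use contractivity.

**Lemma 7.** *Let $(t_i)$ be lacunary and $a_i\ge0$. Suppose that, whenever $a_i>0$,*
$$P\Big(\sup_{u<t_i/2}\|S(t_{i+1})X(u)\|>a_i\Big)\ge\tfrac13 .$$
*Then $\sum a_i^2<\infty$.*

*Proof.* Delete from $L$ the jumps of norm above $1$. By (R) they have finite rate, so $X$ remains càdlàg. After discarding finitely many $i$, the displayed probabilities are still at least $1/4$.

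Let $M=\sup_{t\le1}\|X(t)\|$, and choose $a$ with $P(M>a)\le1/2$. At the first time $\sigma$ at which $\|X\|$ exceeds $a$, we have $\|X(\sigma)\|\le a+1$. By contractivity, $\|X(\sigma+u)\|\le a+1+\|X(\sigma,\sigma+u)\|$. Iterating gives $P(M>k(a+1))\le2^{-k}$, so $EM^2<\infty$.

Index the sequence from $0$. Define stopping times by $\tau_0=0$ and
$$\tau_{i+1}=\tau_i+\min\big(t_i/2,\ \inf\{u:\|S(t_{i+1})X(\tau_i,\tau_i+u)\|>a_i\}\big).$$
They are all at most $1$. We have
$$S(t_{i+1})X(\tau_{i+1})=S(t_{i+1}+\tau_{i+1}-\tau_i)X(\tau_i)+S(t_{i+1})X(\tau_i,\tau_{i+1}).$$
Reversing the sign of the noise after $\tau_i$ preserves its law, the time $\tau_{i+1}$ and the first summand. It reverses the second summand. The two summands are therefore orthogonal in $L^2(\Omega;H)$.

The second summand has norm at least $a_i$ with probability at least $1/4$. Also $t_{i+1}+\tau_{i+1}-\tau_i\le t_i$. By contractivity,
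$$E\|S(t_{i+1})X(\tau_{i+1})\|^2\ge E\|S(t_i)X(\tau_i)\|^2+a_i^2/4 .$$
Thus $\sum a_i^2\le4EM^2$. ∎

**Proof of (J).** Put $a_i=j(t_{i+1},t_i)/4$. If $a_i>0$, jumps with $\|S(t_{i+1})x\|>2a_i$ have rate above $1/t_i$. One occurs before time $t_i/2$ with probability at least $1-e^{-1/2}>1/3$. Just before it or at it, $\|S(t_{i+1})X\|>a_i$. Apply Lemma 7.

**Proof of (P).** Let $b_n$ be the least $b\ge0$ with $P(\|\xi_n\|>b)\le\delta_{n-1}$. The interval $[0,\delta_{n-1}/2)$ contains $1/(2\delta_{n-1})$ disjoint intervals $[u,u']$ of length $\delta_n-\delta_{n+1}$. The corresponding vectors $S(\delta_{n+1})X(u,u')$ are independent copies of $\xi_n$. Each has norm at most
$$2\sup_{v<\delta_{n-1}/2}\|S(\delta_{n+1})X(v)\|.$$
If $b_n>0$, one of them has norm above $b_n/2$ with probability at least $1-e^{-1/2}$. Lemma 7, applied to $(\delta_{2i})$ and $(\delta_{2i+1})$, gives $(b_n)\in\ell^2$. So (P) holds with $\theta=1/2$.

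## 5. Condition (P) in terms of the characteristics

**Proposition 8.** *Under (R) and (J), condition (P) holds if and only if (G) and (B) hold.*

*Proof.* By (J), $(c_n)\in\ell^2$. By contractivity and the definition of $c_n$,
$$m_n(\|z\|>c_n)\le\delta_n/\delta_{n-1}=\delta_n^{1/2}.$$
Decompose $\xi_n=\gamma_n+\zeta_n+\rho_n$ into its Gaussian part, its jumps of norm at most $c_n$, and its larger jumps. These parts are independent and symmetric, and $P(\rho_n\ne0)\le\delta_n^{1/2}$.

The covariance of $\gamma_n$ is $\Gamma_n=Q_{\delta_n}-Q_{\delta_{n+1}}$. We have $\|\Gamma_n\|\le\|Q_{\delta_n}\|\le\sum_{k\ge n}\|\Gamma_k\|$ and $\int_{\delta_{n+1}}^{\delta_n}dt/t=2^n\log2$. Hence
$$\text{(G)}\iff\sum_n2^n\|\Gamma_n\|<\infty.\tag{2}$$

Write $p=2^n$ and $\zeta=\zeta_n$. Let $(z_i)$ be the Poisson points that make up $\zeta$, and let $R=\sum\|z_i\|^2$. By the exponential formula for Poisson processes, (B1) and (B2) with $a_n=a$ say that
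$$Ee^{pR/a^2}\le e^p,\qquad Ee^{p\langle\zeta,y\rangle/a}\le e^p\quad(\|y\|\le1).\tag{3}$$

*Assume (P).* By (1), $P(|\langle\gamma_n,y\rangle|>a_n)\le2\delta_n^\theta$ for every unit vector $y$. The lower bound for Gaussian tails gives $2^n\|\Gamma_n\|\le Ca_n^2$ for large $n$, so (G) holds.

By (1) and Lemma 6(i), there is $K$ such that $b=K(a_n+c_n)$ satisfies $P(\|\zeta\|>kb)\le e^{-4pk}$ for all $k\in\mathbb N$ and all large $n$. Therefore
$$Ee^{p\|\zeta\|/(2b)}\le\sum_{k\ge0}e^{p(k+1)/2-4pk}\le e^p .$$
Given the points $z_i$ up to sign, $\zeta$ is a Rademacher series with second moment $R$ and fourth moment at most $3R^2$. The Paley–Zygmund inequality gives
$$P(R>2b^2)\le12P(\|\zeta\|>b)\le e^{-3p}.$$
The variable $R$ is infinitely divisible with radius at most $b^2$. By Lemma 6(i), $P(R>3kb^2)\le e^{-3pk}$, and so $Ee^{pR/(6b^2)}\le e^p$. Thus (3) holds with $a=3b$, which proves (B).

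*Assume (G) and (B).* Write $\|\cdot\|_p$ for $L^p(\Omega)$ norms. From (3) and $x^p\le e^{p(x-1)}$ we obtain
$$\|R\|_p\le a^2,\qquad\|\langle\zeta,y\rangle\|_p\le2a\|y\|.$$
These bounds persist when the Lévy measure is replaced by a smaller symmetric one.

First keep only the finitely many points with $\|z_i\|>\varepsilon$. We decouple by random selectors, as in the work of Bourgain and Tzafriri. Split the points into two classes by fair coins, with sums $\zeta'$ and $\zeta''$. These sums are independent and symmetric, and
$$\|\zeta\|^2=R+4E_{\rm coins}\langle\zeta',\zeta''\rangle .$$
Conditioning on $\zeta'$ gives
$$\|\zeta\|_{2p}^2\le a^2+8a\|\zeta'\|_p\le a^2+8a\|\zeta\|_{2p}.$$
All moments here are finite, so $\|\zeta\|_{2p}\le9a$. By Fatou's lemma this bound survives as $\varepsilon\to0$. Consequently $P(\|\zeta_n\|>18a_n)\le2^{-2p}=\delta_n^2$.

Gaussian concentration gives
$$P\big(\|\gamma_n\|>(\operatorname{tr}\Gamma_n)^{1/2}+(2p\|\Gamma_n\|)^{1/2}\big)\le e^{-p}\le\delta_n .$$
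These thresholds are square summable, by (2) and $\operatorname{tr}Q_1<\infty$. So (P) holds with $\theta=1/3$. ∎

## 6. Sufficiency

### 6.1 Almost orthogonality

We use the dissipation rate familiar from Sz.-Nagy–Foias and Lax–Phillips theory. For $x\in D(A)$ and $u\ge0$ put
$$g_x(u)=\big(-2\langle AS(u)x,S(u)x\rangle\big)^{1/2},$$
and put $g_x(u)=0$ for $u<0$. For each $u$ this is a seminorm in $x$, and
$$\int_a^bg_x^2=\|S(a)x\|^2-\|S(b)x\|^2\qquad(0\le a\le b).\tag{4}$$
So $x\mapsto g_x$ extends to a $1$-Lipschitz map from $H$ to $L^2(\mathbb R)$. The extension satisfies (4) and $g_{x+y}\le g_x+g_y$. It also satisfies $g_{S(h)x}(u)=g_x(u+h)$ for almost every $u>0$. We fix a jointly measurable version.

Write $g_x^{[k]}=g_x\mathbf 1\{g_x>1/\delta_{k+2}\}$. Then
$$\int g_x^{[k]}\le\delta_{k+2}\|x\|^2.\tag{5}$$

**Lemma 9.** *Let $6\le N\le M$, and let $v_N,\dots,v_M\in H$ satisfy $\|S(\delta_{n-4})v_n\|\le\varepsilon_n$. Then*
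$$\Big\|\sum v_n\Big\|\le11\Big(\sum\|v_n\|^2\Big)^{1/2}+\sum(2\varepsilon_n+\delta_{n-6})+\Big(2\sum_{n<k}\int g_{v_n}g_{v_k}^{[k]}\Big)^{1/2}.$$

*Proof.* By (4), $\|\sum v_n\|\le\|\sum g_{v_n}\|_{L^2}+\sum\varepsilon_n$. Split $g_{v_n}$ into low, middle and high parts, according to whether its value lies in $[0,1/\delta_{n-6}]$, in $(1/\delta_{n-6},1/\delta_{n+2}]$, or above $1/\delta_{n+2}$.

Integrate the low part separately before and after time $\delta_{n-4}$. Its squared $L^2$ norm is at most $\delta_{n-4}/\delta_{n-6}^2+\varepsilon_n^2=\delta_{n-6}^2+\varepsilon_n^2$.

At a point $u$, let $m$ be the largest index whose middle part is nonzero. The middle parts with $n\le m-9$ sum to at most $2/\delta_{m-7}\le1/\delta_{m-6}<g_{v_m}(u)$. So all middle parts sum to at most $10\max_ng_{v_n}(u)$. This function has $L^2$ norm at most $10(\sum\|v_n\|^2)^{1/2}$.

For the high parts, expand the square of their sum. ∎

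### 6.2 Exceptional jumps

Assume (R), (J) and (P). Delete the jumps of norm above $1$. Their contribution to $X$ is càdlàg. The deletion decreases $j$, and it preserves (E) and (P) by (1).

By Lemma 6(i), the nondecreasing function $F(t)=E\|X(t)\|^2$ is now finite. It equals $\operatorname{tr}Q_t+\int_0^t\!\int\|S(s)x\|^2\nu(dx)ds$, so $F(0+)=0$. For $r,h,t\in(0,1]$ we have
$$E\|S(r)X(h)\|^2=F(r+h)-F(r)\le Ch/r,\qquad j(r,t)^2\le Ct/r.\tag{6}$$
Indeed, $F(2)\ge\sum_{0\le i\le r/h}E\|S(ih)X(h)\|^2\ge(r/h)E\|S(r)X(h)\|^2$. The second bound follows from $r\int\|S(r)x\|^2\nu(dx)\le F(1)$ and Chebyshev's inequality.

For $k\ge3$ and $a\in\{l2^{-k}:1\le l\le2^k\}$, let $D_{k,a}$ be the union of the sets $\{x\in H:\|S(r)x\|>a\}$ over all $r\ge0$ with $j(r,\delta_{k-3})\le a$. These sets are open and nested, and each has measure at most $1/\delta_{k-3}$. So $\nu(D_{k,a})\le1/\delta_{k-3}$.

Put $B_n=\bigcup_{k\le n}\bigcup_aD_{k,a}$. The sets $B_n$ are symmetric and increasing. For large $n$,
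$$\nu(B_n)\le2^{n+1}\delta_n^{-1/8}\le\delta_n^{-1/4}.\tag{7}$$
Rounding $j$ up to the grid shows that, for $x\notin B_n$ with $\|x\|\le1$,
$$\|S(r)x\|\le j(r,\delta_{n-3})+2^{-n}\qquad(r\ge0).\tag{8}$$
For such $x$ and large $n$, (6) and (8) give
$$\|S(\delta_{n-4})x\|\le2^{1-n}.\tag{9}$$

Consider the jumps in $[0,1]$ with values in $B_n$. By (7), the expected number of pairs of them at time distance at most $2\delta_n$ is at most $4\delta_n^{1/2}$. Hence, almost surely, for all large $n$,
$$\text{distinct jumps with values in }B_n\text{ are more than }2\delta_n\text{ apart.}\tag{10}$$
From now on we consider only large indices $n$.

### 6.3 Approximation

For $t\in[0,1]$ put $s_n=s_n(t)=\delta_n(\lfloor t/\delta_n\rfloor-1)^+$. Then $s_n\le s_{n+1}\le t$ and $t-s_n<2\delta_n$. Let $X^{(n)}(s,t)$ be $X(s,t)$ with the contributions of the jumps in $B_n$ subtracted. Define
$$X_n(t)=S(t-s_n)X(s_n)+\sum_{s_n<s\le t,\ \Delta L(s)\in B_n}S(t-s)\Delta L(s).$$
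Each $X_n$ has càdlàg paths, and $E\|X(t)-X_n(t)\|^2\le F(2\delta_n)\to0$. It remains to prove that $(X_n)$ is almost surely uniformly Cauchy.

We have $X_{n+1}-X_n=Y_n+Z_n$, where
$$Y_n(t)=S(t-s_{n+1})X^{(n)}(s_n,s_{n+1}),\qquad Z_n(t)=\sum_{\substack{s_{n+1}<s\le t\\ \Delta L(s)\in B_{n+1}\setminus B_n}}S(t-s)\Delta L(s).$$
If $s_{n+1}=0$, then $Y_n(t)=0$. Otherwise $Y_n(t)=S(t-\tau)\eta$, where
$$\tau=s_{n+1}+\delta_{n+1}\le t,\qquad\eta=S(\delta_{n+1})X^{(n)}(s_n,s_{n+1}).$$
Call $(\eta,\tau)$ a *piece of level $n$*. Its *predecessors* are the pieces of lower level belonging to the same $t$. The integer $\lfloor t/\delta_{n+1}\rfloor$ determines a piece and its predecessors, so there are at most $1/\delta_{n+1}$ pieces of level $n$. A piece is independent of its predecessors, because they use disjoint time intervals.

We apply Lemma 9 to $(Y_n(t))$ and to $(Z_n(t))$.

### 6.4 The series $\sum Y_n$

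Since $\tau-s_n\le2\delta_n\le\delta_{n-1}$, the vector $\eta$ is, in law, an independent symmetric summand of $\xi_n+\xi_{n-1}$. By (1) and (P),
$$P(\|\eta\|>a_n+a_{n-1})\le4\delta_n^{\theta/2}.$$
By (8), the radius of $\eta$ is at most $j(\delta_{n+1},\delta_{n-3})+2^{-n}$. This is square summable by (J).

By (9), the radius of $S(\delta_{n-4})\eta$ is at most $2^{1-n}$. By (6),
$$P(\|S(\delta_{n-4})\eta\|>2^{-n})\le C4^n\delta_n/\delta_{n-4}\le\delta_n^{1/2}.$$
Lemma 6(ii) now yields $(b_n)\in\ell^2$ and $K$ such that, almost surely, for all large $n$ and all $t$,
$$\|Y_n(t)\|\le b_n,\qquad\|S(\delta_{n-4})Y_n(t)\|\le K2^{-n}.\tag{11}$$

We next bound the cross terms. Put $F_n(t)=E\|X^{(n)}(0,t)\|^2$, $r=\delta_{n+1}$ and $l=s_{n+1}-s_n$. By (4) and (6), for $a\ge0$ and $0<h\le1$,
$$\begin{aligned}E\int_a^{a+h}g_\eta^2&=[F_n(a+r+l)-F_n(a+r)]-[F_n(a+r+h+l)-F_n(a+r+h)]\\&\le F_n(a+r+h)-F_n(a+r)\le E\|S(r)X(h)\|^2\le Ch/r .\end{aligned}$$
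Thus $Eg_\eta(u)^2\le C/\delta_{n+1}$ for almost every $u$.

Let $I_k$ be the sum of
$$\int_{\mathbb R}g_\eta(u-\tau)\,g_{\eta'}^{[k]}(u-\tau')\,du$$
over all pieces $(\eta',\tau')$ of level $k$ and their predecessors $(\eta,\tau)$. Independence and (5) give
$$EI_k\le Ck\,\delta_{k+1}^{-1}\,\delta_{k+1}^{-1/2}\,\delta_{k+2}=Ck\delta_k .$$
Hence $\sum I_k<\infty$ almost surely.

For every $t$, the shift property of $g$ gives $\sum_{n<k}\int g_{Y_n(t)}g^{[k]}_{Y_k(t)}\le I_k$. By (11) and Lemma 9, the series $\sum Y_n$ is almost surely uniformly Cauchy.

### 6.5 The series $\sum Z_n$

Let $V(t)$ be the supremum of $\sum_ij(t_{i+1},t_i)^2$ over finite lacunary sequences in $(0,t]$. Then $V(t)\to0$ as $t\to0$. Otherwise we could concatenate such sequences and contradict (J). Also $j(0,t)\to0$ by (R).

Take $N$ so large that (10) holds for $n\ge N$, and fix $t$. Each $Z_n(t)$ contains at most one jump. By (9), $\|S(\delta_{n-4})Z_n(t)\|\le2^{1-n}$.

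Let $n_1<n_2<\cdots$ be the indices $n\ge N$ with $Z_n(t)\ne0$. The jumps belonging to $n_i$ and $n_{i+1}$ are distinct, and both lie in $B_{n_{i+1}+1}$. The second occurs within $2\delta_{n_{i+1}+1}$ of $t$. By (10), the first has age at least $2\delta_{n_{i+1}+1}$ at time $t$. So (8) gives
$$\|Z_{n_i}(t)\|\le j(\delta_{n_{i+1}+1},\delta_{n_i-3})+2^{-n_i}.$$
If there is a last index, use $j(0,\delta_{N-3})$ as the first term for it.

Since $n_{i+5}-3\ge n_{i+1}+1$, the terms with $i$ in a fixed residue class modulo $5$ are steps of a single lacunary sequence. Therefore
$$\sup_t\sum_{n\ge N}\|Z_n(t)\|^2\le10V(\delta_{N-3})+2j(0,\delta_{N-3})^2+4^{1-N}\longrightarrow0 .$$

Let $I_k'$ be the sum of $\int g_x(u-s)g_{x'}^{[k]}(u-s')\,du$ over ordered pairs of distinct jumps $(s,x),(s',x')$ in $[0,1]\times B_{k+1}$. We have $\int_0^1g_x(u-s)\,ds\le\|x\|\le1$. The second factorial moment formula for Poisson processes, with (5) and (7), gives
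$$EI_k'\le\nu(B_{k+1})^2\delta_{k+2}\le\delta_{k+1}.$$
So $\sum I_k'<\infty$ almost surely. For every $t$ we have $\sum_{n<k}\int g_{Z_n(t)}g^{[k]}_{Z_k(t)}\le I_k'$. By Lemma 9, the series $\sum Z_n$ is almost surely uniformly Cauchy.

The uniform limit of $X_n$ is a càdlàg modification of $X$. **This proves Theorem 1.** ∎

## 7. Proofs of the corollaries

**Corollary 2(a).** For a cylindrical Lévy process in $H$, the Gaussian covariance is bounded and
$$\sup_{\|y\|\le1}\int(\langle x,y\rangle^2\wedge1)\,\nu(dx)<\infty .$$
See [R, Section 3 and Lemma 3.1]. The bound passes from $y\in U^*$ to $y\in H$ by (R) and Fatou's lemma. Thus $\|Q_t\|\le Ct$, which gives (G).

Assume (J), and take $a_n=2c_n+2^{-n}$. Since $\cosh w-1\le w^2e^{|w|}$, the left side of (B2) is at most $C16^ne^{2^{n-1}}\delta_n$ for large $n$. This tends to $0$ because $e^{1/2}<2$. Both (B1) and (B2) persist when $a_n$ is increased, so (B) reduces to (B1).

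**Corollary 2(b).** Put $h_n=j(0,\delta_n)$. If $\varepsilon<h_n$, then $\log\nu(\|x\|>\varepsilon)>2^n\log2$. Hence
$$\sum_n2^nh_n^2=\int_0^{h_0}2\varepsilon\sum_{n:\,h_n>\varepsilon}2^n\,d\varepsilon<\infty .$$
A lacunary sequence has at most $2^n$ points in $(\delta_{n+1},\delta_n]$, so (J) follows. For (B1) take
$$a_n^2=2^nh_{n-1}^2+2\int_{\|z\|\le c_n}\|z\|^2m_n(dz)+2^{-n},$$
which is summable by (E). Use $c_n\le h_{n-1}$ and the inequality $e^x-1\le2x$ on $[0,1]$.

**Corollary 2(c).** For the symmetrised noise, truncate the jumps of $\xi_n$ at norm $1$ and apply Chebyshev's inequality. This gives $P(\|\xi_n\|>2^{-n})\le C4^n\delta_n^\theta$, so (P) holds. ∎

**Corollary 3.** We have $E\|X(t)\|^2\le C\sum_k\min(t,k^{-2})\le C\sqrt t$. So (E) holds, and $X$ is càdlàg exactly when (R) and (J) hold. By monotonicity, the series in the statement converges exactly when $\sum_n\beta_{1/\delta_n}^2<\infty$.

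Let $\varrho$ be the symmetrised Lévy measure of $\ell_1$. Choose $z_0,z_1>0$ with $\varrho(|z|>z_0)>0$ and $\varrho(|z|>z_1)=0$. Then
$$\nu(\|S(r)x\|>a)=\sum_k\varrho\big(\beta_ke^{-k^2r}|z|>a\big).$$
The modes $k\le1/\delta_{n+1}$ show that $j(\delta_{n+2},\delta_n)\ge e^{-1}z_0\beta_{1/\delta_{n+1}}$ for large $n$. So (J) forces the series to converge.

Conversely, suppose it converges. Then $\beta_k\to0$, which gives (R). Since $\int\|S(r)x\|^2\nu(dx)\le Cr^{-1/2}$, we have $j(r,t)^2\le Ctr^{-1/2}$. In a lacunary sequence, the steps with $t_{i+1}\ge t_i^{3/2}$ therefore contribute at most $C\sum t_i^{1/4}<\infty$.

At most two of the other steps start in any given interval $(\delta_{n+1},\delta_n]$. For each of them,
$$j(t_{i+1},t_i)\le j(0,\delta_n)\le z_1\beta_{1/\delta_{n-1}}+C\delta_{n-1}^{1/2}.$$
Indeed, the modes $k\ge1/\delta_{n-1}$ have no jumps larger than the first term. The other modes have jumps larger than $a$ at total rate at most $C/(\delta_{n-1}a^2)$. Thus (J) holds. ∎

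## 8. Semigroups that are not contractive

**Proof of Theorem 4(a).** Take $U=H$. By Lemma 5 we may assume that $L$ is symmetric, and we delete the jumps of norm above $1$. Use the construction of Section 6.3, which does not need contractivity, with $B_n=\{\|x\|>2^{-n}\}$.

Now $\nu(B_n)\le C4^n$, so (10) holds and $\sup_t\|Z_n(t)\|\le C2^{-n}$ for all large $n$. Each piece of level $n$ has radius at most $C2^{-n}$ and second moment at most $C\delta_n$. By Chebyshev's inequality and Lemma 6(ii), almost surely $\sup_t\|Y_n(t)\|\le K2^{-n}$ for all large $n$. So $X_n$ converges uniformly.

For the converse in the stable case, recall that (R) is necessary for every semigroup. Homogeneity then gives $\nu(\|x\|>\varepsilon)=C\varepsilon^{-\alpha}$. Hence $\int(\|x\|^2\wedge1)\,d\nu<\infty$, and $L$ is $H$-valued. ∎

**Proof of Theorem 4(b).** We use a conditional basis, a standard source of semigroup counterexamples that is also used in [VW]. We combine it with fast rotations in blocks of high dimension.

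*The space.* By Babenko's theorem, a separable infinite-dimensional Hilbert space $H_0$ has a normalised conditional Schauder basis. This basis and its dual cannot both be Bessel sequences, since it would then be a Riesz basis. So there are a normalised basis $(f_n)$ and $y\in H_0$ with $\sum\langle f_n,y\rangle^2=\infty$. Change signs so that $\langle f_n,y\rangle\ge0$. Choose a positive $(\alpha_n)\in\ell^2$ with
$$\sum_n\alpha_n\langle f_n,y\rangle=\infty .$$

For integers $d_n$ chosen below, put $\lambda_n=d_n/\alpha_n^2$ and $H=H_0\oplus\bigoplus_nG_n$, where $\dim G_n=2d_n-1$. Identify $H_n=\mathbb Rf_n\oplus G_n$ isometrically with $\mathbb C^{d_n}$, so that $f_n=d_n^{-1/2}(1,\dots,1)$. The spaces $H_n$ form a Schauder decomposition of $H$. Its projections $P_n$ have uniformly bounded partial sums.

On $H_n$ let $A_n=\operatorname{diag}(-\lambda_n+i\omega_{n,k})_{k\le d_n}$. By Kronecker's theorem and scaling, we can choose the frequencies and a finite set $E_n\subset[0,1/\lambda_n]$ with the following property. For every $z\in\mathbb C^{d_n}$, some $h\in E_n$ satisfies $\operatorname{Re}(e^{i\omega_{n,k}h}z_k)\ge|z_k|/2$ for all $k$. For this $h$,
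$$\langle e^{hA_n}z,f_n\rangle\ge\frac1{2e\sqrt{d_n}}\sum_k|z_k|.\tag{12}$$

Let $W$ be the cylindrical Wiener process, and let $X^n$ solve $dX^n=A_nX^ndt+P_n\,dW$ with $X^n(0)=0$. This is a continuous finite-dimensional Gaussian process whose law does not depend on later blocks. Start with $\lambda_1\ge4$. Choose $d_{n+1}$ recursively so large that $\lambda_{n+1}\ge4\|A_n\|\ge4\lambda_n$ and
$$E\sup\{\|X^n(t)-X^n(s)\|:\ s,t\le1,\ |t-s|\le4/\lambda_{n+1}\}\le2^{-n}.\tag{13}$$

*The semigroup.* Put $S(t)=\sum_ne^{tA_n}P_n$. For $t>0$, let $m$ be the number of indices with $\lambda_nt<1$. Then
$$\Big\|S(t)-\sum_{n<m}P_n\Big\|\le C\sum_{n<m}t\|A_n\|+C\sum_{n\ge m}e^{-\lambda_nt}\le C'.$$
So $S$ is a bounded semigroup, and it is strongly continuous by density. Moreover,
$$\int_0^\infty\|S(t)\|_{HS}^2dt\le C\sum_{n,k}\frac{\sqrt{d_nd_k}}{\lambda_n+\lambda_k}\le C\sum_{n,k}\alpha_n\alpha_k2^{-|n-k|}<\infty .$$
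Thus $X$ exists in $H$, and $P_nX=X^n$.

*Unboundedness.* Put $\tau_0=0$. Given $\tau_{n-1}$, let $z=X^n(\tau_{n-1}+1/\lambda_n)$. Take the least $h\in E_n$ satisfying (12), and put $\tau_n=\tau_{n-1}+1/\lambda_n+h$. These are stopping times with finitely many values. They satisfy $\tau_N\le1$ and $\tau_N-\tau_n\le4/\lambda_{n+1}$ for $N\ge n$.

The covariance of $P_nW(1)$ dominates the identity on $H_n$, because $\langle P_n^*v,v\rangle=\|v\|^2$ for $v\in H_n$. Given the past at time $\tau_{n-1}$, the vector $z$ is therefore Gaussian with covariance at least $(1-e^{-2})(2\lambda_n)^{-1}I$. Hence $E|z_k|\ge c\lambda_n^{-1/2}$ with an absolute constant $c>0$. The noise entering after $z$ is observed has conditional mean zero, so (12) gives
$$E\langle X^n(\tau_n),f_n\rangle\ge c'\alpha_n .$$
For $v\in H_n$ we have $\langle v,y\rangle=\langle v,f_n\rangle\langle f_n,y\rangle$. Together with (13), this gives
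$$E\Big\langle\sum_{n\le N}P_nX(\tau_N),y\Big\rangle\ge\sum_{n\le N}(c'\alpha_n-2^{-n})\langle f_n,y\rangle\longrightarrow\infty .$$

All $\tau_N$ take values in one countable set $D\subset[0,1]$, so $E\sup_{t\in D}\|X(t)\|=\infty$. By Fernique's integrability theorem and the Gaussian zero–one law, this supremum is almost surely infinite. ∎
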